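\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Liouville systems with a positive singularity]{Classification and Nondegeneracy of Solutions to Liouville Systems with a Positive Singular Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35J47, 35B06}
\keywords{Liouville system, singular source, classification of solutions, nondegeneracy}

\begin{abstract}
For $\beta>0$ and any number $n$ of components we study, with no symmetry assumption, the solutions of
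$$\Delta u_i+|x|^{\beta}\sum_{j=1}^n a_{ij}e^{u_j}=0\quad\mbox{in }\R^2,\qquad \int_{\R^2}|x|^{\beta}e^{u_i}<\infty .$$
The matrix $A=(a_{ij})$ is symmetric, nonnegative, irreducible, invertible and conditionally negative definite. If its entries are within a factor $2$ of each other, we classify all solutions for every $\beta$: they are radial unless $N=1+\beta/2$ is an integer, and in that case they are functions of $|x^N-\xi|$ for some $\xi\in\mathbb C$. For $\beta\le 2$ no restriction on the size of the entries is needed. Also without this restriction, and for every $\beta$, we determine the bounded kernel of the linearized system at these solutions. Apart from a borderline case, conditional negativity is necessary for the last result.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Liouville system in which all components carry the same singular source:
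\begin{equation}\label{sys}
\left\{\begin{array}{l}
\Delta u_i+|x|^{\beta}\sum_{j\in I} a_{ij}e^{u_j}=0\quad \mbox{in }\R^2,\qquad i\in I:=\{1,\dots,n\},\\[2mm]
\sigma_i:=\frac1{2\pi}\int_{\R^2}|x|^{\beta}e^{u_i}dx<\infty,\qquad i\in I.
\end{array}\right.
\end{equation}
Solutions are continuous on $\R^2$, which we identify with $\mathbb C$. We write $\alpha=1+\beta/2$, and we always make the usual assumption on $A=(a_{ij})$:
$$(H1):\quad A\mbox{ is symmetric, nonnegative, irreducible and invertible.}$$
If $U=U(r)$ is a radial solution of the regular system ($\beta=0$), then
\begin{equation}\label{std}
u_i(x)=U_i(|x^{\alpha}-\xi|)+2\log\alpha,\qquad \xi\in\mathbb C,\quad \xi=0\ \mbox{ if }\alpha\notin\mathbb N,
\end{equation}
solves (\ref{sys}). We call these solutions \emph{standard}. Those with $\xi=0$ are exactly the radial solutions. For $n=1$, Prajapat and Tarantello \cite{PT} proved that there are no other solutions. Their proof rests on Liouville's formula, which has no counterpart for (\ref{sys}). Our goal is to extend their theorem to systems.

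A condition on the coupling is needed. The degree theory for Liouville systems \cite{LZ2,GZ} is developed under the strong coupling hypothesis
$$(H2):\quad a^{ii}\le0,\qquad a^{ij}\ge 0\ \ (j\ne i),\qquad \sum_{j}a^{ij}\ge0\qquad\mbox{for all }i,$$
where $(a^{ij})=A^{-1}$. We use a weaker one (see Lemma \ref{matrix}), namely that $A$ is conditionally negative definite:
$$(H3):\quad \sum_{i,j}a_{ij}y_iy_j<0\quad\mbox{whenever } y\in\R^n\setminus\{0\},\ \ \sum_i y_i=0 .$$
For large $\beta$ we also use
$$(H4):\quad \max_{p\in\mathcal P}\sum_{i,j}a_{ij}p_ip_j\le 2\min_{p\in\mathcal P}\sum_{i,j}a_{ij}p_ip_j,$$
where $\mathcal P=\{p;\ p_i\ge0,\ \sum_ip_i=1\}$. It holds if $\max a_{ij}\le2\min a_{ij}$. Our main result is

\begin{thm}\label{main}
Let $A$ satisfy $(H1)$ and $(H3)$, let $\beta>0$, and let $u$ be a solution of (\ref{sys}).
\begin{enumerate}
\item If $A$ satisfies $(H4)$, then $u$ is standard.
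\item If $\beta\le2$, then $u$ is standard. For arbitrary $\beta$, $u$ is standard if and only if $|\nabla\sum_{i,j}a^{ij}u_j(x)|=O(|x|^{\beta/2})$ as $x\to0$.
\end{enumerate}
In particular, if $(H4)$ holds or $\beta\le 2$, all solutions are radial unless $\beta/2\in\mathbb N$.
\end{thm}

The second statement covers every matrix satisfying $(H1)$ and $(H2)$, including those with zero diagonal. It also covers the first quantized source $\beta=2$.

Let us recall what is known. For $\beta=0$ the solutions were classified by Chipot, Shafrir and Wolansky \cite{CSW} and by Lin and Zhang \cite{LZ1}. For $J\subset I$ put
$$\Lambda_J(\sigma)=4\alpha\sum_{i\in J}\sigma_i-\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j .$$
The next two theorems allow different exponents in different components. We quote them for (\ref{sys}).

\medskip
\emph{Theorem A (Lin--Zhang \cite{LZ}). Assume $(H1)$ and $\beta>-2$. A vector $\sigma$ with positive entries is the energy of a radial solution if and only if
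\begin{equation}\label{energy}
\Lambda_I(\sigma)=0,\qquad \Lambda_J(\sigma)>0\quad\mbox{for }\emptyset\ne J\subsetneq I .
\end{equation}
This radial solution is unique up to the scalings $u(\delta x)+2\alpha\log\delta$. If $\beta<0$, every solution is radial and is nondegenerate modulo scaling.}
\medskip

See also Poliakovsky and Tarantello \cite{PoT} for radial solutions. Lin and Zhang ask in \cite{LZ} for which exponents all solutions must be radial. Their answer for $\beta<0$ uses moving planes, which fail for $\beta>0$. As far as we know, the only result for positive exponents is the following recent one, proved by compactness.

\medskip
\emph{Theorem B (Cheng--Li--Zhang \cite{CLZ}). Assume $(H1)$ and let $K$ be a compact set of energies of the regular system. If $\beta>0$ and $\mathrm{dist}(\sigma,K)$ are sufficiently small, every solution with energy $\sigma$ is radial and is nondegenerate modulo scaling.}
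\medskip

Theorem \ref{main} requires more of $A$, but it imposes no smallness on $\beta$ and no condition on $\sigma$. Together with Theorem A it shows that, under $(H4)$ or for $\beta\le2$, the solutions of a given energy are parametrized by one scaling parameter and, if $\alpha\in\mathbb N$, by $\xi\in\mathbb C$.

Solutions of (\ref{sys}) are the profiles of bubbles at a singular source. A fine analysis of such bubbles, carried out in \cite{GZ2} for negative sources, also needs the kernel of the linearized system
\begin{equation}\label{lin}
\Delta\psi_i+|x|^\beta\sum_{j\in I}a_{ij}e^{u_j}\psi_j=0\quad\mbox{in }\R^2,\qquad i\in I.
\end{equation}
The kernel was found by del Pino, Esposito and Musso \cite{DEM} for $n=1$ and integer $\alpha$, and in \cite{LZ3} for $\beta=0$. We find it for all $\beta>0$, without $(H4)$.

\begin{thm}\label{nondeg}
Let $A$ satisfy $(H1)$ and $(H3)$, let $\beta>0$, and let $u$ be given by (\ref{std}). Put $w=x^\alpha-\xi$ and $r=|w|$. Every bounded solution of (\ref{lin}) has the form
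$$\psi_i=C_0\big(rU_i'(r)+2\big)+rU_i'(r)\re\frac{C_1}{w},\qquad i\in I,$$
with $C_0\in\R$ and $C_1\in\mathbb C$. If $\alpha\notin\mathbb N$, then $C_1=0$.
\end{thm}

Our last theorem shows that $(H3)$ is the right condition.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $A$ satisfy $(H1)$, and suppose $\sum a_{ij}y_iy_j>0$ for some $y$ with $\sum y_i=0$. Then for every radial solution $U$ of the regular system there is $\beta>0$ for which the conclusion of Theorem \ref{nondeg} fails at $\xi=0$.
\item The matrix $A=\frac19\left(\begin{smallmatrix}7&2\\2&7\end{smallmatrix}\right)$ satisfies $(H1)$ and $(H4)$, and every neighborhood of $1$ contains a value of $\beta$ for which (\ref{sys}) has a solution that is not standard.
\end{enumerate}
\end{thm}

\begin{rem}
A matrix satisfying $(H1)$ is covered by Theorem \ref{nondeg} or by Theorem \ref{sharp}(1) unless $\sum_{i,j}a^{ij}=0$. We do not prove that all solutions are standard when $\beta>2$ and $(H4)$ fails, and we do not treat unequal exponents.
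\end{rem}

The proofs start from one holomorphic quadratic differential. For the Liouville equation and for Toda systems such holomorphic invariants determine the solution \cite{CW,LWY}. Here the differential gives only one complex relation among $n$ unknowns. We exploit it by comparing $u$ with a radial solution of the same energy at points where $\ph=\sum a^{ij}u_j$ takes the same value for both. Under $(H3)$ the comparison produces a vector field with nonnegative divergence. The difficulty is that $\ph$ might exceed the maximum of its radial counterpart, and there the field is not defined. Under $(H4)$ we continue the field past this level by gluing three multipliers. For $\beta\le2$ we show that the level is never exceeded. This is a gradient estimate in the spirit of Modica \cite{M}, with a $P$-function defined by a convex control problem. The unknown $\dot\eta$ in the proof of Theorem \ref{nondeg} is modelled on the gauge invariant variable of cosmological perturbation theory \cite{S}.

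Section two collects the preliminary lemmas. Theorem \ref{main} is proved in section three, Theorem \ref{nondeg} in section four and Theorem \ref{sharp} in section five. The appendix contains the proofs of the lemmas of section two.

\section{Preliminary results}

Let $\ip{v}{v'}=\sum a_{ij}v_iv_j'$, extended bilinearly to $\mathbb C^n$. Put $\mathbf 1=(1,\dots,1)$, $b=A^{-1}\mathbf 1$ and $B=\sum_ib_i$.

\begin{lem}\label{matrix}
Under $(H1)$, $(H2)$ implies $(H3)$, and $(H3)$ implies $B\ne0$.
\end{lem}

Until the end of section four we assume $(H1)$, $(H3)$ and $\beta>0$. On $\HH=\{y\in\R^n;\ \sum y_i=0\}$ and on its complexification, $\|y\|^2=-\ip{y}{\bar y}$ defines a norm, and $|\ip yy|\le\|y\|^2$. If $v,v'\in\R^n$ and $\sum v_i=\sum v_i'=1$, then
\begin{equation}\label{conc}
\ip v{v'}-\tfrac12\ip vv-\tfrac12\ip{v'}{v'}=\tfrac12\|v-v'\|^2 .
\end{equation}
In particular $\ip vv$ is uniformly concave on the hyperplane $\sum v_i=1$. For $z\in\R^n$ set
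$$W(z)=\sum_ie^{(Az)_i},\qquad \theta(z)=\big(e^{(Az)_i}/W(z)\big)_{i\in I}\in\mathcal P .$$
Then $d\log W=\ip{\theta}{\cdot}$, and $d^2\log W(y,y)$ is the variance of the numbers $(Ay)_i$ with weights $\theta_i$. So $\log W$ is convex. Its Hessian is positive definite on $\HH$, because $y\in\HH$ and $Ay\in\R\mathbf 1$ imply $\|y\|=0$.

Given a solution $u$ of (\ref{sys}), we put
$$z=A^{-1}u,\qquad \ph=\sum_iz_i,\qquad m=A\sigma,\qquad S=\sum_i\sigma_i .$$
Thus $\Delta z=-|x|^\beta W\theta$ and $\Delta\ph=-|x|^\beta W$. By elliptic regularity $z$ is $C^2$ in $\R^2$ and real analytic away from $0$. We write $\partial=\frac12(\partial_1-\mathrm i\partial_2)$.

\begin{lem}\label{asym}
We have $m_i>2\alpha$ for all $i$, and there are $k\in\R^n$ and $\delta_0>0$ such that
$$\nabla^j\big(z+\sigma\log|x|-k\big)=O(|x|^{-j-\delta_0})\quad\mbox{as }|x|\to\infty,\qquad j=0,1,2.$$
\end{lem}

\begin{lem}\label{hopf}
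For $x\neq0$,
\begin{equation}\label{T}
T:=\partial^2\ph-\frac{\beta}{2x}\partial\ph-\frac12\ip{\partial z}{\partial z}=0 .
\end{equation}
Moreover $|\nabla\ph|\le C|x|$, and $\sigma$ satisfies (\ref{energy}).
\end{lem}

\begin{lem}\label{crit}
The set $\mathcal C=\{\nabla\ph=0\}$ is compact and contains $0$, and its other points are isolated. Hence $\mathcal C$ is countable and $\Omega=\R^2\setminus\mathcal C$ is connected.
\end{lem}

On $\Omega$ we define
$$D=\frac1{\partial\ph}\,\partial,\qquad q=Dz,\qquad h=\log\frac{|x|^\beta}{|\nabla\ph|^2},\qquad R=e^hW(z).$$
Note that $D\ph=\sum_iq_i=1$, and that $\nabla f\cdot\nabla g=|\nabla\ph|^2\re(Df\,\overline{Dg})$ for real $f,g$.

\begin{lem}\label{ident}
In $\Omega$,
\begin{align}
\Delta z&=-|\nabla\ph|^2R\,\theta, & Dh&=R-\tfrac12\ip qq,\label{id1}\\
DR&=R\big(R+\ip\theta q-\tfrac12\ip qq\big), & \Delta h&=2|\nabla\ph|^2(\re DR-R^2).\label{id2}
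\end{align}
\end{lem}

\begin{lem}\label{flux}
Let $Y$ be a bounded, locally Lipschitz vector field on $\Omega$ with $Y=o(1/|x|)$ at infinity. If $\dv Y\ge0$ a.e., then $\dv Y=0$ a.e.
\end{lem}

\section{Proof of Theorem \ref{main}}

\subsection{Comparison with a radial solution.}
By Lemma \ref{hopf} and Theorem A there is a radial solution $u_*$ with the same energy as $u$. We mark the quantities attached to it with a star. The function $\ph_*$ decreases strictly from $c_*:=\ph_*(0)$ to $-\infty$. We may therefore regard the radius $r_*$, as well as $z_*,h_*,R_*,\theta_*,q_*$, as functions of the level $c=\ph_*\in(-\infty,c_*)$. A prime denotes $d/dc$.

Let $M_i=\int_0^{r_*}s^{1+\beta}e^{u_{*,i}(s)}ds$ and $M=\sum_iM_i\le S$. Since $r\,dz_{*,i}/dr=-M_i$, we have $q_*=(M_i/M)_{i\in I}\in\mathcal P$ and $e^{h_*}=r_*^{2\alpha}/M^2$. Moreover
\begin{equation}\label{ode}
\begin{gathered}
(\log r_*)'=-1/M,\qquad M'=-R_*M,\qquad z_*'=q_*,\\
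q_*'=R_*(q_*-\theta_*),\qquad h_*'=R_*-\tfrac12\ip{q_*}{q_*}.
\end{gathered}
\end{equation}
As $c\uparrow c_*$ we have $h_*\to+\infty$, $R_*=O(r_*^{-2\alpha})$ and $q_*-\theta_*=O(r_*^{2\alpha})$. In particular $q_*'$ stays bounded.

From now on the starred functions and $M$ are evaluated at $c=\ph(x)$. On $\Omega_*=\Omega\cap\{\ph<c_*\}$ we define
$$\eta=z-z_*\in\HH,\qquad \zeta=D\eta=q-q_*,\qquad \varrho=R/R_*,\qquad F=h-h_*+\ip{q_*}\eta ,$$
and
$$\ell_-=\ip{\theta_*-q_*}\eta,\qquad \ell=\log\frac{W(z)}{W(z_*)}-\ip{q_*}\eta,\qquad \ell_+=\ip{\theta-q_*}\eta .$$
The convexity of $\log W$ and the definitions give
\begin{equation}\label{ell}
\ell_-\le\ell\le\ell_+,\qquad \log\varrho=F+\ell .
\end{equation}
From (\ref{id1}) and (\ref{ode}),
\begin{align}
\Delta\eta&=|\nabla\ph|^2\big(R(q_*-\theta)-q_*'\big)
=|\nabla\ph|^2R_*\big((\varrho-1)(q_*-\theta)-(\theta-\theta_*)\big),\label{eta}\\
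DF&=-\tfrac12\ip\zeta\zeta+R_*(\varrho-1-\ell_-).\label{DF}
\end{align}
The function $t=\log r_*(\ph)$ satisfies
\begin{equation}\label{t}
\Delta t=\frac{|\nabla\ph|^2}{M}R_*(\varrho-1),\qquad |\nabla t|^2=|x|^\beta e^{-2\alpha t}e^{h_*-h}.
\end{equation}

\begin{lem}\label{norm}
At infinity $\eta=O(1)$ and $\nabla\eta=o(1/|x|)$. After a scaling of $u_*$, $F\to0$ at infinity.
\end{lem}

\noindent{\bf Proof of Lemma \ref{norm}:} Apply Lemma \ref{asym} to $u$ and $u_*$, and let $d=\sum_i(k_i-k_{*,i})$. As $|x|\to\infty$,
$$q,\,q_*\to\frac\sigma S,\qquad \log\frac{|x|}{r_*}\to\frac dS,\qquad \eta\to k-k_*-\frac dS\sigma,\qquad h-h_*\to\frac{2\alpha d}S .$$
This proves the first claim. Since $\ip\sigma\sigma=4\alpha S$, it also gives
$$F\to \frac1S\sum_i(m_i-2\alpha)(k_i-k_{*,i}).$$
Scaling $u_*$ by $\delta$ adds $(2\alpha b-\sigma)\log\delta$ to $k_*$, and
$$\sum_i(m_i-2\alpha)(2\alpha b_i-\sigma_i)=-4\alpha^2B\ne0 .$$
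So the limit of $F$ vanishes for one value of $\delta$. $\Box$

\medskip
We fix this $u_*$. For a locally Lipschitz function $f$ put
$$Y_f=\tfrac12\nabla\|\eta\|^2-f\nabla\ph,\qquad \Q[f]=|\nabla\ph|^{-2}\dv Y_f .$$
By the first equality in (\ref{eta}),
\begin{equation}\label{Q}
\Q[f]=\|\zeta\|^2+R\ell_++\ip{q_*'}\eta+Rf-\re Df .
\end{equation}

\begin{lem}\label{basic}
Let $\lambda=\lambda(c)\ge-1$ be smooth and let $d=\ell-\lambda F$. Then in $\Omega_*$
\begin{equation}\label{Q2}
\Q[-\lambda F]\ge\Big(1-\frac{|\lambda|}2\Big)\|\zeta\|^2+R_*\big((\varrho-1)d+\lambda(\varrho-1-\log\varrho)\big)+\lambda'F .
\end{equation}
In particular, taking $\lambda=-1$,
\begin{equation}\label{Q1}
\Q[F]\ge\tfrac12\|\zeta\|^2+R_*(\varrho\log\varrho-\varrho+1)\ge0 .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{basic}:} Since $\ip{q_*'}\eta=-R_*\ell_-$, (\ref{DF}) and (\ref{Q}) give
$$\Q[-\lambda F]=\|\zeta\|^2-\frac\lambda2\re\ip\zeta\zeta+R_*\big(\varrho\ell_+-(1+\lambda)\ell_--\lambda\varrho F+\lambda(\varrho-1)\big)+\lambda'F .$$
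By (\ref{ell}), replacing $\ell_\pm$ by $\ell$ does not increase the right side. Using $F+\ell=\log\varrho$ we arrive at (\ref{Q2}). $\Box$

\begin{lem}\label{rigid}
If $\Omega_*=\Omega$, and $\zeta=0$ and $\varrho=1$ in $\Omega$, then $u$ is standard.
\end{lem}

\noindent{\bf Proof of Lemma \ref{rigid}:} The function $\eta$ is constant, so (\ref{eta}) gives $\theta=\theta_*$. This means $A\eta\in\R\mathbf 1$, hence $\eta=0$. It follows that $h=h_*$ and $u=u_*(e^t)$. By (\ref{t}) and continuity, $t$ is harmonic outside $\mathcal C_*=\{\ph=c_*\}\subset\mathcal C$, and
\begin{equation}\label{grad}
|\nabla t|=|x|^{\alpha-1}e^{-\alpha t}.
\end{equation}
Also $t\to-\infty$ at $\mathcal C_*$, and $t=\log|x|+O(1)$ at infinity. So $t$ is subharmonic in $\R^2$, and $\Delta t$ is a measure of mass $2\pi$ carried by $\mathcal C_*$.

Near an isolated point $x_0$ of $\mathcal C_*$, $t$ is the sum of a harmonic function and $\kappa\log|x-x_0|$ with $\kappa>0$. By (\ref{grad}), $\kappa=1/\alpha$ if $x_0\ne0$, and $\kappa=1$ if $x_0=0$. Hence $\mathcal C_*$ is finite. If $0\in\mathcal C_*$, then $\mathcal C_*=\{0\}$, $t-\log|x|$ is constant, and $u$ is radial. Otherwise $\mathcal C_*$ has exactly $\alpha$ points, so $\alpha\in\mathbb N$ and $\alpha t=\log|p|$ for a polynomial $p$. Now (\ref{grad}) reads $|p'|=\alpha|x|^{\alpha-1}$, whence $|p|=|x^\alpha-\xi|$. Writing $u_*(r)=U(r^\alpha)+2\log\alpha$, we obtain (\ref{std}). $\Box$

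\subsection{The first statement of Theorem \ref{main}.}
Multiplying $A$ by a positive constant only shifts $u$ by a constant. By $(H4)$ we may therefore assume
\begin{equation}\label{24}
2\le\ip pp\le4\qquad\mbox{for all }p\in\mathcal P .
\end{equation}
We extend $z_*$ to $c\ge c_*$ by solving $z_*'=\theta(z_*)$, and we keep the notation $q_*=z_*'$ and $\theta_*=\theta(z_*)$. Then $\sum_iz_{*,i}(c)=c$ and $q_*\in\mathcal P$ for all $c\in\R$, and $q_*$ is locally Lipschitz on $\R$. So $\eta,\zeta,\ell,\ell_+$ are defined in all of $\Omega$. The inequality $\ell\le\ell_+$ and formula (\ref{Q}) remain valid a.e.\ there.

We claim that
\begin{equation}\label{mono}
e_*:=\ip{q_*}{q_*-\theta_*}\ge0 .
\end{equation}
For $c\ge c_*$ we have $e_*=0$. For $c<c_*$, (\ref{ode}) gives
$$(Me_*)'=-M\big(R_*\|q_*-\theta_*\|^2+d^2\log W(q_*,q_*)\big)\le0,$$
and $Me_*\to0$ as $c\uparrow c_*$. This proves (\ref{mono}).

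Besides $F$ we use two multipliers. The first is defined in all of $\Omega$.

\begin{lem}\label{top}
Let $g(R)=\log(1+\frac1{2R})$ and $G=g(R)-\ell$. Then $\Q[G]>0$ a.e.\ in $\Omega$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{top}:} Put $\kappa=-R\,dg/dR=1/(2R+1)$, so that $0<\kappa<1$ and $g>\kappa$. We have
\begin{align*}
D\ell&=\ip\theta q-\ip{\theta_*}{q_*}-\ip{q_*}\zeta-\ip{q_*'}\eta,\\
D(g(R))&=-\kappa\big(R+\ip\theta q-\tfrac12\ip qq\big).
\end{align*}
Write $q=v+\mathrm iy$. Then $y\in\HH$, $\|\zeta\|^2=\|v-q_*\|^2+\|y\|^2$ and $\re\ip qq=\ip vv+\|y\|^2$. From (\ref{Q}) and $\ell\le\ell_+$,
\begin{align*}
\Q[G]\ge{}&\|v-q_*\|^2+\big(1-\tfrac\kappa2\big)\|y\|^2+R(g+\kappa)\\
&+(1+\kappa)\ip\theta v-\tfrac\kappa2\ip vv-\ip{q_*}{v}+e_* .
\end{align*}
By (\ref{conc}),
$$\ip\theta v\ge\tfrac12\ip\theta\theta+\tfrac12\ip vv,\qquad
\tfrac12\ip vv-\ip{q_*}v=-\tfrac12\ip{q_*}{q_*}-\tfrac12\|v-q_*\|^2 .$$
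With (\ref{24}) and (\ref{mono}) this yields
$$\Q[G]\ge R(g+\kappa)+\tfrac{1+\kappa}2\ip\theta\theta-\tfrac12\ip{q_*}{q_*}>2R\kappa+(1+\kappa)-2=0.\quad\Box$$

The second multiplier connects $F$ to $G$.

\begin{lem}\label{bridge}
Let $\lambda=1+1/(1+3R_*)$. At every point of $\Omega_*$ where $F\le-\lambda F\le G$ we have $\Q[-\lambda F]\ge0$, and equality implies $\zeta=0$ and $\varrho=1$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{bridge}:} By (\ref{id2}), (\ref{conc}) and (\ref{24}),
$$R_*'\ge R_*\big(R_*+\tfrac12\ip{\theta_*}{\theta_*}\big)\ge R_*(R_*+1).$$
With $\mu=1/(1+6R_*)$ we therefore have $1+\mu\le\lambda<2$ and
$$\frac{-\lambda'}{1+\lambda}\ge\frac{R_*(1+R_*)}{(1+3R_*)(1+2R_*)}\ge\mu R_* .$$
For $d=\ell-\lambda F$ the hypothesis says $\log\varrho\le d\le g(R)$. Also $d-\log\varrho=-(1+\lambda)F$. Put $\omega=\varrho-1-\log\varrho\ge0$. Then (\ref{Q2}) gives
$$\Q[-\lambda F]\ge\big(1-\tfrac\lambda2\big)\|\zeta\|^2+R_*E,\qquad E=(\varrho-1+\mu)d+(1+\mu)\omega-\mu\log\varrho .$$
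It suffices to show that $E\ge0$, with equality only if $\varrho=1$.

If $\varrho\ge1-\mu$, then $d\ge\log\varrho$ gives $E\ge(\varrho-1)\log\varrho$, as required.

Otherwise $s=1-\varrho\in(\mu,1)$, and $-\log\varrho=s+\omega$. Since $\frac1{2R_*}=\frac{3\mu}{1-\mu}$,
$$d\le g(R)=\log\Big(\varrho+\frac{3\mu}{1-\mu}\Big)-\log\varrho\le\frac{3\mu}{1-\mu}+\omega .$$
Together with $\frac{s-\mu}{1-\mu}\le s-\mu(1-s)$ this gives
$$E\ge(1-s+3\mu)\omega+\mu s-3\mu\frac{s-\mu}{1-\mu}\ge(1-s)(\omega+3\mu^2)+3\mu\omega-2\mu s .$$
Finally $\omega\ge\frac{s^2}2+\frac{s^3}3$ and $\frac{s^2}2+3\mu^2\ge\sqrt6\,\mu s\ge\frac94\mu s$. Hence
$$E\ge\mu s\Big(\frac94(1-s)+\frac32s+s^2-2\Big)=\mu s\Big(s^2-\frac34s+\frac14\Big)>0.\quad\Box$$

\medskip
\noindent{\bf Proof of Theorem \ref{main}(1):} With $\lambda$ as in Lemma \ref{bridge}, define
$$f=\max\big\{F,\ \min\{-\lambda F,\ G\}\big\}\ \mbox{ in }\Omega_*,\qquad f=G\ \mbox{ in }\Omega\setminus\Omega_* .$$
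Suppose $x_0\in\Omega$ and $\ph(x_0)=c_*$. Then $F\to-\infty$ as $x\to x_0$ in $\Omega_*$, so $f=G$ near $x_0$. Thus $f$ is locally Lipschitz in $\Omega$.

The gradients of two Lipschitz functions agree a.e.\ on the set where the functions agree. At each point of $\Omega$ we have $f=F$, or $f=G$, or $F<f=-\lambda F<G$. So (\ref{Q1}) and Lemmas \ref{top} and \ref{bridge} show that $\dv Y_f\ge0$ a.e.

Next we check the other hypotheses of Lemma \ref{flux}. In $\Omega_*$ we have $|f|\le2|F|$, so $Y_f=o(1/|x|)$ at infinity by Lemma \ref{norm}. In $\Omega_*$ we also have $\min\{0,G\}\le f\le\max\{F,G\}$. On bounded sets $h_*$ is bounded below, so $F\le h+C$, and $|G|\le C(1+|h|)$. Therefore $|f|\le C(1+|h|)$ on bounded subsets of $\Omega$. Since $|\nabla\ph|\le C|x|$, the product $|h||\nabla\ph|$ is bounded on bounded sets. The same is true of $\eta$ and of $\nabla\eta=\nabla z-q_*\nabla\ph$. Hence $Y_f$ is bounded.

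By Lemma \ref{flux}, $\Q[f]=0$ a.e. By Lemma \ref{top} the set $\{f=G\}$ has measure zero. This set contains a neighborhood of every point of $\Omega\setminus\Omega_*$, so $\Omega_*=\Omega$. The equality cases in (\ref{Q1}) and Lemma \ref{bridge} give $\zeta=0$ and $\varrho=1$ a.e., hence everywhere in $\Omega$. By Lemma \ref{rigid}, $u$ is standard. $\Box$

\subsection{The second statement of Theorem \ref{main}.}
We no longer assume $(H4)$. The condition $|\nabla\ph|=O(|x|^{\beta/2})$ at $0$ holds for standard solutions. By Lemma \ref{hopf} it holds for all solutions when $\beta\le2$. So it remains to prove that $u$ is standard if
\begin{equation}\label{bdd}
e^{-h}=|x|^{-\beta}|\nabla\ph|^2\quad\mbox{is bounded.}
\end{equation}
We shall show that (\ref{bdd}) implies $F\ge0$.

For the moment regard $(z,h)$ as a free point of $\R^n\times\R$, with level $c=\sum z_i$. Then $R=e^hW(z)$ is a function of $(z,h)$, and so is $F$ when $c<c_*$. For $v\in\R^n$ with $\sum v_i=1$ consider the vector field
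$$L_v=\big(v,\ R-\tfrac12\ip vv\big).$$
Fix $c_0<c_*$ so negative that $\{\ph\le c_0\}\subset\Omega$. Given $(z,h)$ with $c>c_0$, call $\gamma\in H^1([c_0,c];\R^n)$ admissible if $\sum_i\gamma_i(s)=s$ and $\gamma(c)=z$. Its \emph{lift} is the curve $(\gamma,\hat h)$ which has velocity $L_{\gamma'}$ and ends at $(z,h)$. The equation for $e^{-\hat h}$ is linear, and it shows that the lift exists on $[c_0,c]$ and that
\begin{equation}\label{lift}
e^{-\hat h(c_0)}=e^{-h-\frac12\int_{c_0}^c\ip{\gamma'}{\gamma'}}+\int_{c_0}^cW(\gamma(s))\,e^{-\frac12\int_{c_0}^s\ip{\gamma'}{\gamma'}}\,ds .
\end{equation}
Define
$$\mathcal J(\gamma,h)=-F\big(\gamma(c_0),\hat h(c_0)\big),\qquad P(z,h)=\inf_{\gamma\ \mathrm{admissible}}\mathcal J(\gamma,h).$$

\begin{lem}\label{value}
The infimum is attained. The function $P$ is smooth on $\{c>c_0\}$ and convex on each hyperplane $c=\mathrm{const}$. Moreover $P_h<0$ and
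\begin{equation}\label{HJ}
\max_{\sum v_i=1}dP(L_v)=0 .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{value}:} $\mathcal J$ is the logarithm of (\ref{lift}) plus an affine function of $\gamma(c_0)$. For fixed $c$, the first term and the integrand in (\ref{lift}) are log-convex in $(\gamma,h)$. So $\mathcal J$ is convex in $(\gamma,h)$, and $P$ is convex for fixed $c$.

Keeping only the first term in (\ref{lift}), we get
$$\mathcal J\ge\tfrac12\int_{c_0}^c\|\gamma'-q_*(c_0)\|^2-C(z,h),$$
so a minimizer exists. The second variation of $\mathcal J$ in a direction $\tilde\gamma$ is at least $\kappa\int\|\tilde\gamma'\|^2$, where $\kappa>0$ is the ratio of the first term of (\ref{lift}) to the whole sum. Hence the minimizer is unique and nondegenerate. Write
$$\gamma(s)=z-(c-s)q_*(c_0)+y\Big(\frac{c-s}{c-c_0}\Big),\qquad y\in H^1([0,1];\HH),\quad y(0)=0 .$$
Then $\mathcal J$ is a smooth function of $(y,z,h)$. By the implicit function theorem $P$ is smooth, and $P_h=\mathcal J_h=-\kappa<0$.

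Prolonging a lift does not change its initial point. So $P$ is nonincreasing along lifts, and $dP(L_v)\le0$ for all $v$. Along the lift of a minimizer we also have $P\le P(z,h)$, by restricting $\gamma$. Thus $P$ is constant along this lift, and $dP(L_{\gamma'})=0$ a.e. Since $P_h<0$, the quadratic function $v\mapsto dP(L_v)$ is uniformly concave. Its maximum is therefore attained and depends continuously on the point. Approaching $(z,h)$ along the lift we obtain (\ref{HJ}). $\Box$

\begin{lem}\label{subh}
Let $X(x)=(z(x),h(x))$. Then $P\circ X$ is subharmonic in $\Omega\cap\{\ph>c_0\}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{subh}:} Fix $x$, let $v$ be the maximizer in (\ref{HJ}) at $X(x)$, and let $L=L_v$. Maximality in $v$ gives $P_z\cdot(\theta-v)=P_h\ip v{\theta-v}$. Combined with $dP(L)=0$, this yields
$$P_z\cdot\theta=P_h\big(\ip\theta v-\tfrac12\ip vv-R\big).$$
Since $dR(L)=R(R+\ip\theta v-\frac12\ip vv)$, Lemma \ref{ident} now gives
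\begin{equation}\label{P1}
|\nabla\ph|^{-2}dP(\Delta X)=P_h\big(2\re DR-dR(L)\big).
\end{equation}
With $v$ fixed, the function $dP(L_v)$ of $(z,h)$ is nonpositive and vanishes at $X(x)$. So its differential vanishes there, that is, $d^2P(L,\cdot)=-P_h\,dR$. Putting $Z=DX-L$ we get
\begin{equation}\label{P2}
d^2P(DX,\overline{DX})=d^2P(Z,\bar Z)-P_h\big(2\re DR-dR(L)\big).
\end{equation}
Adding (\ref{P1}) and (\ref{P2}),
$$\Delta(P\circ X)=|\nabla\ph|^2\,d^2P(Z,\bar Z).$$
The $z$-component of $Z$ is $q-v$, whose entries sum to zero. So the real and imaginary parts of $Z$ are tangent to $c=\mathrm{const}$, and the right side is nonnegative by Lemma \ref{value}. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}(2):} Test $P$ with the path $\gamma'=q_*(c_0)$. By (\ref{bdd}) and (\ref{lift}), $P\circ X$ is bounded above on the bounded set $\Omega\cap\{\ph>c_0\}$. Its upper limit at a point of $\{\ph=c_0\}$ is at most $-F$. The countable set $\mathcal C$ is polar, so the maximum principle gives
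$$P\circ X\le\epsilon(c_0):=\max_{\ph=c_0}|F| .$$
By Lemma \ref{norm}, $\epsilon(c_0)\to0$ as $c_0\to-\infty$.

Let $x\in\Omega_*$, take $c_0<\ph(x)$, and let $\gamma$ be the minimizer for $X(x)$. Along its lift, the computation that led to (\ref{DF}) gives
$$F'=\tfrac12\|\gamma'-q_*\|^2+R_*(\varrho-1-\ell_-)\ge R_*F,$$
because $\varrho-1\ge\log\varrho\ge F+\ell_-$. Thus $MF$ is nondecreasing along the lift, and
$$M(\ph(x))F(x)\ge-M(c_0)P(X(x))\ge-S\epsilon(c_0).$$
Letting $c_0\to-\infty$, we find $F\ge0$ in $\Omega_*$.

If $\Omega_*\neq\Omega$, the connected set $\Omega$ contains a boundary point of $\Omega_*$. At such a point $F\to-\infty$, which is impossible. So $\Omega_*=\Omega$. On bounded sets $0\le F\le h+C$, and as in the previous subsection $Y_F$ is bounded and is $o(1/|x|)$ at infinity. By (\ref{Q1}) and Lemma \ref{flux}, $\zeta=0$ and $\varrho=1$. By Lemma \ref{rigid}, $u$ is standard. $\Box$

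\section{The kernel of the linearized system}

\noindent{\bf Proof of Theorem \ref{nondeg}:} Take $u_*(s)=U(s^\alpha)+2\log\alpha$ as the radial solution in section 3.1. For the standard solution $u$ the set $\mathcal C$ is finite and $\Omega_*=\Omega$. In $\Omega$ we have $\eta=0$, $F=0$ and $\varrho=1$.

Let $z^\epsilon=z+\epsilon A^{-1}\psi$. We form the quantities of sections two and three from $z^\epsilon$, keeping $u_*$ fixed, and denote $d/d\epsilon$ at $\epsilon=0$ by a dot. By elliptic estimates $\psi\in C^2(\R^2)$, and $\nabla^j\psi=O(|x|^{-j})$ at infinity for $j=1,2$. As in the proof of Lemma \ref{hopf}, $x\dot T$ is entire and tends to $0$ at infinity, so $\dot T=0$. Thus $z^\epsilon$ satisfies the system and (\ref{T}) up to $O(\epsilon^2)$, locally in $\Omega$. The same is then true of (\ref{id1}), (\ref{eta}), (\ref{DF}) and (\ref{t}).

We have $\dot\ell=\dot\ell_-=\ip{\theta_*-q_*}{\dot\eta}$ and $\dot\varrho=\dot F+\dot\ell$. So (\ref{DF}) gives $D\dot F=R_*\dot F$. Hence the real function $M\dot F$ is constant in $\Omega$.

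Consider the particular solution $\psi^0=rU'(r)+2$. For it, $(\dot z,\dot h)$ is the sum of $(2b,-2)$ and a vector tangent to the curve $(z_*,h_*)$, on which $F$ vanishes. Therefore
$$\dot F=-2-2Bh_*'+\ip{q_*}{2b-2Bq_*}=-B\big(2R_*+\ip{q_*}{q_*}\big)\ne0 .$$
Subtracting a multiple of $\psi^0$ from $\psi$, we may assume $\dot F=0$.

Now $\dot\varrho=\dot\ell$, and (\ref{eta}) gives
$$\tfrac12\Delta\|\dot\eta\|^2\ge-\ip{\dot\eta}{\Delta\dot\eta}=|x|^\beta W\big(\dot\ell^{\,2}+d^2\log W(\dot\eta,\dot\eta)\big)\ge0\quad\mbox{in }\Omega .$$
The function $\dot\eta=\dot z-q_*\dot\ph$ is bounded, because $q_*\in\mathcal P$. So $\|\dot\eta\|^2$ extends to a bounded subharmonic function on $\R^2$, which must be constant. Then $d^2\log W(\dot\eta,\dot\eta)=0$, and $\dot\eta=0$.

It follows that $\psi=\tau\,rU'(r)$ with $\tau=\alpha\dot t$, and that $\varrho-1$ and $h-h_*$ are $O(\epsilon^2)$. Use $w$ as a local coordinate on $\Omega$. Then $\alpha t=\log|w|+\epsilon\tau+O(\epsilon^2)$, and (\ref{t}) becomes
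$$\Delta\tau=0,\qquad r\partial_r\tau=-\tau .$$
So locally $\tau=\re(C_1/w)$. If $\alpha\in\mathbb N$, this holds throughout $\Omega$ by analytic continuation. If $\alpha\notin\mathbb N$, then $w=x^\alpha$, and $\tau$ is single valued only if $C_1=0$. $\Box$

\section{Proof of Theorem \ref{sharp}}

In this section $t$ denotes a variable on $\R$.

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}(1):} We use the Birman--Schwinger principle. Let $\sigma$ be the energy of $U$ and $S=\sum\sigma_i$, so that $\ip\sigma\sigma=4S$. The functions $\rho_i(t)=e^{2t+U_i(e^t)}$ decay exponentially at $\pm\infty$, and
$$\int_\R\rho=\sigma,\qquad \frac{\rho_i'}{\rho_i}=2-\sum_ja_{ij}\int_{-\infty}^t\rho_j .$$
For $\nu>0$ let $G_\nu(t)=e^{-\nu|t|}/(2\nu)$. On the Hilbert space with norm $|f|_\rho^2=\sum_i\int f_i^2/\rho_i$ consider the operator
$$(K_\nu f)_i=\rho_i\sum_ja_{ij}G_\nu*f_j .$$
It is compact, self-adjoint and norm continuous in $\nu$. Suppose $K_\nu f=f\neq0$. Then $g_i=f_i/\rho_i$ is bounded and
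$$g_i''-\nu^2g_i+\sum_ja_{ij}\rho_jg_j=0 .$$
So $g(\alpha\log|x|)\cos(\arg x)$ is a bounded solution of (\ref{lin}) for $\alpha=1/\nu$ and $\xi=0$, the singularity at $0$ being removable. If $\nu<1$, it is not of the form given in Theorem \ref{nondeg}. Thus it suffices to show that the second max-min eigenvalue $\mu_2(\nu)$ of $K_\nu$ equals $1$ for some $\nu\in(0,1)$.

For $\nu=1$, the function $f_i=-\rho_iU_i'(e^t)$ is a positive eigenfunction with eigenvalue $1$. The kernel of $K_1$ is nonnegative and irreducible. By the Perron--Frobenius theorem the eigenvalue $1$ is the largest one and is simple. Hence $\mu_2(1)<1$.

Now let $\nu\to0$, and let $\mathcal E_\nu$ be the bilinear form of $K_\nu-1$. For $k\in\R^n$ let $f_k=(k_i\rho_i/\sigma_i)_{i\in I}$. We use
$$G_\nu=\frac1{2\nu}-\frac{|t|}2+\frac{\nu t^2}4+O(\nu^2|t|^3),\qquad -\frac{|t|}2*\rho'=\frac\sigma2-\int_{-\infty}^t\rho,$$
together with $\int\rho'=0$ and $\int t\rho'=-\sigma$. They give
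\begin{align*}
\mathcal E_\nu(\rho',\rho')&=-\tfrac\nu2\ip\sigma\sigma+O(\nu^2),\\
\mathcal E_\nu(\rho',f_k)&=\tfrac12\ip\sigma k-2\textstyle\sum_ik_i+O(\nu),\\
\mathcal E_\nu(f_k,f_k)&=\tfrac1{2\nu}\ip kk+O(1).
\end{align*}
So for $f=\tau\rho'+\nu f_{v-\tau\sigma}$, with $\tau\in\R$ and $v\in\R^n$,
$$\nu^{-1}\mathcal E_\nu(f,f)\to\tfrac12\ip vv-4\tau\sum_iv_i .$$
On the plane $v=s_1y+s_2\sigma$, $\tau=-Cs_2$, the limit equals $\frac12\ip vv+4CSs_2^2$. Since $\ip yy>0$, it is positive definite in $(s_1,s_2)$ when $C$ is large. Hence $\mu_2(\nu)>1$ for small $\nu$, and the claim follows by continuity. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}(2):} For this matrix $\frac12\le\ip pp\le\frac79$ on $\mathcal P$, so $(H4)$ holds. Let $v_0=\log(2\sech^2t)$. On the cylinder $(t,\vartheta)\in\R\times S^1$ we look for solutions of
$$\partial_t^2v_i+\nu^2\partial_\vartheta^2v_i+\sum_ja_{ij}e^{v_j}=0$$
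of the form $v_1=v_0+\omega$, $v_2=v_0+\tilde\omega$, where $\tilde\omega(t,\vartheta)=\omega(t,\vartheta+\pi)$. The system reduces to
\begin{equation}\label{bif}
\omega_{tt}+\nu^2\omega_{\vartheta\vartheta}+2\sech^2t\,\big(\tfrac79e^\omega+\tfrac29e^{\tilde\omega}-1\big)=0 .
\end{equation}
We work with functions that are even in $t$ and in $\vartheta$. Let $\mathcal Y$ consist of those $f$ for which $f\cosh(t/3)$ has finite $C^{0,1/2}$ norm. Let $\mathcal X$ be the sum of the constants and the analogous $C^{2,1/2}$ space.

The left side of (\ref{bif}) is a smooth map from $\R\times\mathcal X$ to $\mathcal Y$ which vanishes at $\omega=0$. For $\nu>1/3$ the operator $\partial_t^2+\nu^2\partial_\vartheta^2:\mathcal X\to\mathcal Y$ has the constants as its kernel and the functions of integral zero as its range. The linearization of (\ref{bif}) at $\omega=0$ is a compact perturbation of it, so it is Fredholm of index zero. On the mode $\cos j\vartheta$ it acts as
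$$\partial_t^2-j^2\nu^2+l(l+1)\sech^2t,\qquad l=1\ \mbox{ for even }j,\qquad l=\tfrac23\ \mbox{ for odd }j .$$
For $0<l\le1$, the only negative eigenvalue of $-\partial_t^2-l(l+1)\sech^2t$ is $-l^2$, with eigenfunction $\sech^lt$. For $j=0$ the bounded solutions are the multiples of $\tanh t$, which is odd. So at $\nu=2/3$ the kernel is spanned by $\omega_0=\sech^{2/3}t\,\cos\vartheta$, and the range is $L^2$-orthogonal to $\omega_0$. The $\nu$-derivative of the linearization maps $\omega_0$ to $-2\nu\omega_0$, which is not in the range.

The Crandall--Rabinowitz theorem \cite{CR} therefore gives solutions $\omega=s\omega_0+o(s)$ of (\ref{bif}), with $\nu\to2/3$ as $s\to0$. Put $\alpha=1/\nu$ and
$$u_i(x)=v_i(\alpha\log|x|,\arg x)-2\alpha\log|x|+2\log\alpha .$$
Then $u$ is bounded near $0$ and solves (\ref{sys}) with $\beta=2\alpha-2$ close to $1$. For small $s\ne0$ it is not radial. Since $\alpha\notin\mathbb N$, it is not standard. $\Box$

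\section{Appendix}

\noindent{\bf Proof of Lemma \ref{matrix}:} Under $(H1)$ and $(H2)$, $A^{-1}$ is irreducible and has nonnegative off-diagonal entries. So its largest eigenvalue $\mu$ is simple and has a positive eigenvector. This vector is also an eigenvector of $A$, so $1/\mu$ is the spectral radius of $A$. An eigenvalue of $A^{-1}$ in $(0,\mu)$ would give a larger eigenvalue of $A$. Hence $A$ has signature $(1,n-1)$. By $(H2)$ the nonzero vector $b$ has nonnegative entries, so $\ip bb=B>0$. The orthogonal complement of $b$ for $\ip\cdot\cdot$ is $\HH$, and $(H3)$ follows.

If $B=0$, then $b\in\HH$ and $\ip bb=0$, so $(H3)$ fails. $\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{asym}:} The inequality $m_i>2\alpha$ and the cases $j=0,1$ are \cite[Lemma 2.1]{LZ}, which does not assume radial symmetry. After decreasing $\delta_0$, the case $j=2$ follows from Schauder estimates on the discs $B(x,|x|/2)$. $\Box$

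\medskip
\noindent{\bf Proof of Lemma \ref{hopf}:} For $x\ne0$,
$$4\bar\partial T=-\partial(|x|^\beta W)+\frac\beta{2x}|x|^\beta W+|x|^\beta\sum_ie^{u_i}\partial u_i=0 .$$
The function $xT$ is bounded near $0$, and it tends to $0$ at infinity by Lemma \ref{asym}. So $T=0$. Solving (\ref{T}) for $\partial\ph/x$ gives $|\nabla\ph|\le C|x|$. Letting $x\to\infty$ in $x^2T=0$ gives $\ip\sigma\sigma=4\alpha S$, which is $\Lambda_I(\sigma)=0$.

For $\emptyset\ne J\subsetneq I$ write $\sigma=sp+s'p'$, where $s,s'>0$ and $p,p'\in\mathcal P$ are supported in $J$ and $I\setminus J$ respectively. By strict concavity,
$$4\alpha=S\ip{\sigma/S}{\sigma/S}>s\ip pp+s'\ip{p'}{p'}\ge s\ip pp .$$
Hence $\Lambda_J(\sigma)=s(4\alpha-s\ip pp)>0$. $\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{crit}:} By Lemmas \ref{asym} and \ref{hopf}, $\mathcal C$ is compact and contains $0$. At a point $x_0\in\mathcal C\setminus\{0\}$ the Hessian of $\ph$ is not zero, since $\Delta\ph<0$. So near $x_0$ the set $\mathcal C$ lies on a regular analytic arc. By analyticity, either $x_0$ is isolated or $\mathcal C$ coincides with this arc near $x_0$.

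Thus the non-isolated points of $\mathcal C\setminus\{0\}$ form a properly embedded one-dimensional submanifold of $\R^2\setminus\{0\}$. Suppose it is not empty. A component of it is bounded, so it is either a closed curve or an arc with both ends at $0$. Its closure is a Jordan curve on which $\ph$ is constant. Inside this curve $\ph$ is superharmonic and nonconstant. Hopf's lemma then gives $\nabla\ph\ne0$ at the points of the curve other than $0$, a contradiction. $\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{ident}:} The first identity is the system itself. It gives $\partial\bar\partial\ph=-R\,\partial\ph\,\bar\partial\ph$. Hence, by (\ref{T}),
$$\partial h=\frac\beta{2x}-\frac{\partial^2\ph}{\partial\ph}-\frac{\partial\bar\partial\ph}{\bar\partial\ph}=\Big(R-\frac12\ip qq\Big)\partial\ph .$$
The third identity follows from the second and from $D\log W=\ip\theta q$. Finally, $\bar\partial\log\partial\ph=-R\,\bar\partial\ph$ locally in $\Omega$, so
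$$\Delta h=8\re\partial(R\,\bar\partial\ph)=2\nabla R\cdot\nabla\ph+2R\Delta\ph .$$
This is the last identity. $\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{flux}:} Cover the compact countable set $\mathcal C$ by finitely many discs, centered on $\mathcal C$, whose radii have sum less than $\epsilon$. Let $0\le\chi\le1$ be a Lipschitz function which vanishes on these discs and outside $B_{2/\epsilon}$, and which equals $1$ in $B_{1/\epsilon}$ outside the doubled discs. We can choose it so that $\int_{B_{1/\epsilon}}|\nabla\chi|\le C\epsilon$, and $|\nabla\chi|\le C\epsilon$ outside $B_{1/\epsilon}$. Then
$$\int\chi\dv Y=-\int Y\cdot\nabla\chi\to0\qquad\mbox{as }\epsilon\to0,$$
and Fatou's lemma gives $\dv Y=0$ a.e. $\Box$

\end{document}
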